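# A short proof of the fourth derivative test of Robert and Sargos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robert and Sargos proved that $\sum_{m\le M}e^{2i\pi f(m)}\ll_\varepsilon M^\varepsilon(M\lambda^{1/13}+\lambda^{-7/13})$ when the fourth derivative of $f$ has order $\lambda$. We give a short proof from first principles. It needs no lower-order derivative test, no two-dimensional van der Corput inequality and no partial summation. It also replaces $M^\varepsilon$ by $(\log M)^{5/8}$.

*Mathematics Subject Classification:* 11L07. *Key words:* exponential sums, fourth derivative test, primitive lattice points.

## 1. Introduction and statement of the result

Let $M\ge2$ be an integer, write $e(x)=e^{2i\pi x}$, and consider
$$S_M=\sum_{m=1}^M e(f(m)),\tag{1.1}$$
where $f:[1,M]\to\mathbb R$ is of class $C^4$ and
$$0<\lambda\le f^{(4)}(x)\le c_0\lambda\qquad(1\le x\le M).\tag{1.2}$$
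Implied constants depend at most on $c_0$, and on $\varepsilon$ where it appears.

Van der Corput's method gives $S_M\ll M\lambda^{1/14}$ for $M\gg\lambda^{-4/7}$ ([4], Theorem 2.8). Sargos [10] reached the exponent $3/40$ through the eighth moment estimate of Bombieri and Iwaniec [2]. Robert and Sargos ([9], Theorem 1) then obtained the exponent $1/13$. We prove their theorem in a slightly sharper form.

**Theorem 1.** *Under (1.2),*
$$S_M\ll\big(M\lambda^{1/13}+\lambda^{-7/13}\big)(\log M)^{5/8}.\tag{1.3}$$
*In particular, $S_M\ll_\varepsilon M^{1+\varepsilon}\lambda^{1/13}$ whenever $M\gg\lambda^{-8/13}$.*

The proof occupies Sections 2 to 4 and uses no result from the references. Some comments come first.

**Other fourth derivative tests.** The essential case of Theorem 1 is $M\asymp\lambda^{-8/13}$, where the bound is $M^{7/8+\varepsilon}$. Robert ([8], Theorem 10) and Heath-Brown ([6], Theorem 1) derived the exponent $1/12$ for long sums from Vinogradov's mean value theorem, but their bounds contain a term $M^{11/12+\varepsilon}$. Heath-Brown's test based on small cap decoupling ([3], appendix) contains a term $M^{8/9+\varepsilon}$. These deeper results therefore do not imply Theorem 1.

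**Comparison with the original proof.** The strategy belongs to Robert and Sargos. From [9] we take the symmetric differences, the shift, the use of the double large sieve and the sizes of the parameters. We also take their Diophantine system, up to a change of variables, and the idea of counting its primitive solutions from two sides. Three changes simplify the argument.

1. We apply Taylor's formula immediately after the first differencing. At that stage the remainder is small enough to be discarded term by term. In [9] the expansion comes later, and the remainder is removed by partial summation in three variables.

2. Cauchy's inequality over blocks replaces the $A\times A$ process, and only the exact diagonal is set aside. In [9] three further families of terms are estimated separately, using the second derivative test and the refined third derivative test of [10].

3. In symmetric coordinates the Diophantine system obeys the two identities (3.5) and (3.6), each of which reduces half of the count to a determinant. This replaces the dyadic boxes, the four parameter ranges and the lemma of Iwaniec and Mozzochi [7] used in [9]. We count only for the parameters that Theorem 1 requires.

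**Outline of proof.** Every parameter is a power of an integer $L\asymp\lambda^{-1/13}$, and we may take $M\le L^8$. With $h\le L^2$ and $n\le L^3$, the first transformations are
$$S_M\ \xrightarrow{\ A\ }\ \sum_h\Big|\sum_m e\big(f(m+h)-f(m-h)\big)\Big|\ \xrightarrow{\ \text{shift, Taylor}\ }\ \sum_m\Big|\sum_{h,n}\gamma_h\,e(\varphi_m(h,n))\Big|,$$
where $|\gamma_h|=1$ and $\varphi_m$ is a cubic polynomial. Cauchy's inequality turns the last sum into trigonometric polynomials evaluated at the points $(f''(m),f'''(m))$. Lemma 1 bounds these in terms of coincidences between their frequencies, and Theorem 2 counts the coincidences.

## 2. Preliminary lemmas

From now on $L\ge2$ is an integer, and $\|x\|$ is the distance from $x$ to $\mathbb Z$.

### 2.1. A large sieve inequality

The first lemma is a case of the double large sieve of Bombieri and Iwaniec [1], with its usual proof. It incorporates the spacing estimate of [9], §4, Step 6 (see also [6], Lemma 3).

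**Lemma 1.** *Suppose that $M\le L^8$ and*
$$L^{-13}\le f^{(4)}(x)\ll L^{-13}\qquad(1\le x\le M).\tag{2.1}$$
*Let $F(x,y)=\sum_\nu b_\nu e(u_\nu x+v_\nu y)$ be a finite sum with*
$$|b_\nu|\le1,\qquad u_\nu\in\mathbb Z,\quad |u_\nu|\le2L^5,\qquad v_\nu\in\mathbb R,\quad |v_\nu|\le2L^8 .$$
*Let $\mathcal N$ be the number of ordered pairs $(\nu_1,\nu_2)$ with $u_{\nu_1}=u_{\nu_2}$ and $|v_{\nu_1}-v_{\nu_2}|\le L^5$. Then*
$$\sum_{m=1}^M\big|F(f''(m),f'''(m))\big|\ll L^8(\mathcal N\log L)^{1/2}.\tag{2.2}$$

*Proof.* On the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$, let $B_m$ be the rectangle with centre $(f''(m),f'''(m))$ and sides $\frac14L^{-5}$ and $\frac14L^{-8}$. Put $\Phi=\sum_m\mathbf 1_{B_m}$. The mean of $e(u_\nu x+v_\nu y)$ over $B_m$ is its value at the centre, multiplied by a factor $\kappa_\nu\in[4/\pi^2,1]$ independent of $m$. Let $G$ be the sum $F$ with $b_\nu/\kappa_\nu$ in place of $b_\nu$. The left side of (2.2) is then at most
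$$16L^{13}\int\Phi\,|G|\le16L^{13}\Big(\int\Phi^2\Big)^{1/2}\Big(\int_{\Phi>0}|G|^2\Big)^{1/2}.\tag{2.3}$$

For $1\le k<M$, the function $g(x)=f''(x+k)-f''(x)$ satisfies $kL^{-13}\le g'\ll kL^{-13}$ on $[1,M-k]$. If $B_m$ meets $B_{m+k}$, then $\|g(m)\|\le L^{-5}$ and $g'(m)\le L^{-8}$. The second inequality forces $k\le L^5$, so the range of $g$ has length $O(1)$. Thus $g$ comes within $L^{-5}$ of only $O(1)$ integers, and of each of them for at most $1+2L^8/k$ values of $m$. Hence
$$\int\Phi^2\ll L^{-13}\Big(M+\sum_{k\le L^5}\frac{L^8}{k}\Big)\ll L^{-5}\log L .$$

Since $f'''$ varies by $O(L^{-5})$, the support of $\Phi$ is covered by $O(1)$ bands $|y-y_0|\le\frac12L^{-5}$. On such a band the kernel
$$K(y)=\left(\frac{\sin\pi L^5(y-y_0)}{\pi L^5(y-y_0)}\right)^2$$
is at least $4/\pi^2$. Its Fourier transform is bounded by $L^{-5}$ and vanishes outside $[-L^5,L^5]$. Expanding the square gives $\int|G|^2K\ll L^{-5}\mathcal N$. Inserting both estimates in (2.3) proves the lemma. ∎

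### 2.2. Primitive points in a plane

A vector of $\mathbb Z^3$ is *primitive* if its coordinates have greatest common divisor $1$. The next lemma is the familiar spacing argument for Farey fractions. Related counts appear in [5] and [7].

**Lemma 2.** *Let $\mathbf a\in\mathbb Z^3$ be primitive, let $\mathbf b,\mathbf c\in\mathbb R^3$, and suppose that $D=|\det(\mathbf a,\mathbf b,\mathbf c)|>0$. For $X\ge1$ and $Y>0$, the number of primitive $\mathbf x\in\mathbb Z^3$ with*
$$\mathbf a\cdot\mathbf x=0,\qquad1\le|\mathbf b\cdot\mathbf x|\le X,\qquad|(\mathbf b\cdot\mathbf x)(\mathbf c\cdot\mathbf x)|\le Y$$
*is $O\big((1+Y/D)\log2X\big)$.*

*Proof.* It suffices to show that, for each $B\ge1$, at most $1+8Y/D$ of these vectors have $B\le\mathbf b\cdot\mathbf x<2B$. Two distinct such vectors $\mathbf x,\mathbf x'$ are not proportional, so $\mathbf x\times\mathbf x'$ is a nonzero integer multiple of $\mathbf a$. Therefore
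$$\left|\frac{\mathbf c\cdot\mathbf x}{\mathbf b\cdot\mathbf x}-\frac{\mathbf c\cdot\mathbf x'}{\mathbf b\cdot\mathbf x'}\right|=\frac{|(\mathbf b\times\mathbf c)\cdot(\mathbf x\times\mathbf x')|}{(\mathbf b\cdot\mathbf x)(\mathbf b\cdot\mathbf x')}\ge\frac D{4B^2}.$$
All these ratios lie in $[-Y/B^2,\,Y/B^2]$, and the claim follows. ∎

## 3. The Diophantine problem

### 3.1. Statement of the result

For integers $r,s_1,s_2,d,q_1,q_2$, put
$$w=d(s_1q_1+s_2q_2)+r(q_1^2-q_2^2).\tag{3.1}$$
We study the system
$$rd+s_1q_1-s_2q_2=0,\qquad|w|\le W\tag{3.2}$$
in the domain
$$|r|\le R,\qquad|r|<s_i\le H,\qquad|d|,|q_i|\le Q,\qquad(r,q_i)\ne(0,0)\qquad(i=1,2).\tag{3.3}$$

**Theorem 2.** *For $(R,H,Q,W)=(L,\,2L^2,\,2L^3,\,12L^5)$, the system (3.2) has $O(L^6\log^4L)$ solutions in the domain (3.3).*

### 3.2. Reduction of the problem

Let $\tau(n)$ be the number of divisors of $n$. Comparison on prime powers shows that $\tau(n)^2$ is at most the number of ordered factorizations of $n$ into four factors. So, for $x\ge2$,
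$$\frac1x\sum_{n\le x}\tau(n)^2\le\sum_{n\le x}\frac{\tau(n)^2}{n}\le\Big(\sum_{n\le x}\frac1n\Big)^4\ll\log^4x.\tag{3.4}$$
This disposes of the solutions with $rdq_1q_2=0$, as follows.

- If $r=0$, then $s_1|q_1|=s_2|q_2|=n$ with $1\le n\le4L^5$, and $|w|=2n|d|$ leaves $O(L^5/n)$ values of $d$. This gives $O(L^5\log^4L)$ solutions.
- If $r\ne0$ and two of $d,q_1,q_2$ vanish, then all three do. This gives $O(L^5)$ solutions.
- If only $d$ vanishes, then $1\le s_1|q_1|=s_2|q_2|\le4L^5$, with $O(L)$ values of $r$. This gives $O(L^6\log^4L)$ solutions.
- If only $q_1$ vanishes, then $1\le|rd|=s_2|q_2|\le2L^4$, with $O(L^2)$ values of $s_1$. This gives $O(L^6\log^4L)$ solutions, and likewise for $q_2$.

Call a solution *reduced* if $rdq_1q_2\ne0$ and both $(r,s_1,s_2)$ and $(d,q_1,q_2)$ are primitive.

**Lemma 3.** *If $1\le R,H,Q\le2L^3$ and $0<W\le RQ^2$, the number of reduced solutions of (3.2) in the domain (3.3) is*
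$$\ll RHQ\log^2L+RW\log^4L .$$

To deduce Theorem 2, take a solution with $rdq_1q_2\ne0$. Divide $(r,s_1,s_2)$ and $(d,q_1,q_2)$ by their greatest common divisors $j\le L$ and $k\le2L^3$. As $w$ is linear in the first triple and quadratic in the second, we obtain a reduced solution for
$$(R,H,Q,W)=\Big(\frac Lj,\ \frac{2L^2}j,\ \frac{2L^3}k,\ \frac{12L^5}{jk^2}\Big).$$
Here $W\le RQ^2$ because $L\ge2$. By Lemma 3, the total number of such solutions is
$$\ll\sum_{j\le L}\ \sum_{k\le2L^3}\Big(\frac{L^6\log^2L}{j^2k}+\frac{L^6\log^4L}{j^2k^2}\Big)\ll L^6\log^4L .$$

### 3.3. Proof of Lemma 3

Put $\alpha_i=(s_i^2-r^2)^{1/2}$, so that $\alpha_i\ge s_i-|r|\ge1$. Substituting the equation of (3.2) in (3.1) in two ways gives
$$rw=\alpha_2^2q_2^2-\alpha_1^2q_1^2,\tag{3.5}$$
$$2s_1dq_1=w-r(d^2+q_1^2-q_2^2).\tag{3.6}$$

a) *Solutions with $s_1\le Q$.* There are $O(RHQ)$ possible triples $(r,s_1,s_2)$. Fix one. By (3.5), for one choice of sign,
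$$|q_1(\alpha_1q_1\pm\alpha_2q_2)|\le|r|W/\alpha_1 .$$
Apply Lemma 2 to $\mathbf x=(d,q_1,q_2)$, with $X=Q$, $Y=|r|W/\alpha_1$ and
$$\mathbf a=(r,s_1,-s_2),\qquad\mathbf b=(0,1,0),\qquad\mathbf c=(0,\alpha_1,\pm\alpha_2),\qquad D=|r|\alpha_2 .$$
The number of solutions in this case is
$$\ll\sum_{r,s_1,s_2}\Big(1+\frac W{(s_1-|r|)(s_2-|r|)}\Big)\log L\ll RHQ\log L+RW\log^3L .$$

b) *Solutions with $s_1>Q$.* Now $Q<H$, and (3.6) gives $2s_1|dq_1|\le3RQ^2$. Thus $1\le|dq_1|\le2RH$, which leaves $O(RHQ\log L)$ triples $(d,q_1,q_2)$. Fix one, and apply Lemma 2 to $\mathbf x=(r,s_1,s_2)$, with $X=R$, $Y=RW$ and
$$\mathbf a=(d,q_1,-q_2),\qquad\mathbf b=(1,0,0),\qquad\mathbf c=(q_1^2-q_2^2,\ dq_1,\ dq_2),\qquad D=2|dq_1q_2| .$$
Here $\mathbf b\cdot\mathbf x=r$ and $\mathbf c\cdot\mathbf x=w$. The number of solutions in this case is
$$\ll\sum_{d,q_1,q_2}\Big(1+\frac{RW}{|dq_1q_2|}\Big)\log L\ll RHQ\log^2L+RW\log^4L .$$
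This proves Lemma 3, and with it Theorem 2. ∎

## 4. Proof of Theorem 1

**Step 0: the size of $M$**

The bound (1.3) is trivial if $\lambda\ge1$ or $M\le\lambda^{-7/13}$. Otherwise put $L=\lceil\lambda^{-1/13}\rceil$. Then $2\le L\le M$, and (2.1) holds. Cut $S_M$ into at most $1+ML^{-8}$ sums of length at most $L^8$. Those of length less than $L^7$ are estimated trivially, so it suffices to prove
$$S_M\ll L^7(\log L)^{5/8}\qquad\text{when }L^7\le M\le L^8.\tag{4.1}$$

**Step 1: A-process**

Let $z_m=e(f(m))$ for $1\le m\le M$ and $z_m=0$ otherwise, and put $C_h=\sum_mz_{m+h}\overline{z_{m-h}}$. Cauchy's inequality, applied to $L^2S_M=\sum_m\sum_{a=1}^{L^2}z_{m+2a}$, gives
$$L^4|S_M|^2\le(M+2L^2)\sum_{a,a'=1}^{L^2}C_{a-a'} .$$
Since $C_0=M$ and $C_{-h}=\overline{C_h}$, we get
$$|S_M|^2\ll L^{14}+L^6\sum_{h=1}^{L^2}|C_h|.\tag{4.2}$$

**Step 2: shift and Taylor's formula**

In what follows, $1\le h\le L^2$ and $1\le n\le L^3$. Let $I$ be the set of integers $m$ with $L^2<m\le M-L^2-L^3$. The set $I+n$ is contained in $(h,M-h]$ and omits $O(L^3)$ of its integers, so
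$$C_h=\sum_{m\in I}e\big(f(m+n+h)-f(m+n-h)\big)+O(L^3).$$
For $m\in I$ and $n-h\le y\le n+h$, Taylor's formula and (2.1) give
$$f'(m+y)=f'(m)+yf''(m)+\tfrac12y^2f'''(m)+O(L^{-4}).$$
Integrating over $y$, we find that the phase above is $\varphi_m(h,n)+O(L^{-2})$, where
$$\varphi_m(h,n)=2hf'(m)+2hnf''(m)+\big(hn^2+\tfrac13h^3\big)f'''(m).$$
Hence $C_h=\sum_{m\in I}e(\varphi_m(h,n))+O(L^6)$ for every $n$.

Choose $\gamma_h$ of modulus $1$ with $\gamma_hC_h=|C_h|$. Multiplying by $\gamma_h$, summing over $h$ and averaging over $n$, we obtain
$$\sum_{h=1}^{L^2}|C_h|\ll L^8+L^{-3}T,\qquad T=\sum_{m=1}^M\Big|\sum_{h,n}\gamma_h\,e(\varphi_m(h,n))\Big|.\tag{4.3}$$

**Step 3: Cauchy's inequality and the large sieve**

Split the range of $h$ into $L$ blocks $J$ of $L$ consecutive integers. There are at most $L^9$ pairs $(m,J)$, so
$$T^2\le L^9\sum_{m=1}^M\sum_J\Big|\sum_{h\in J}\sum_n\gamma_h\,e(\varphi_m(h,n))\Big|^2.\tag{4.4}$$
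For $|r|<L$, let $E_r$ be the set of quadruples $\nu=(h,n,h',n')$ such that $h$ and $h'$ lie in the same block, $h-h'=r$, and $(h,n)\ne(h',n')$. Put
$$u_\nu=2(hn-h'n'),\qquad v_\nu=hn^2-h'n'^2+\tfrac13(h^3-h'^3),$$
$$F_r(x,y)=\sum_{\nu\in E_r}\gamma_h\overline{\gamma_{h'}}\,e(u_\nu x+v_\nu y).$$
On expanding the squares, the sum over $J$ in (4.4) becomes
$$L^5+\sum_{|r|<L}e(2rf'(m))\,F_r(f''(m),f'''(m)).$$
The length of the blocks ensures that
$$\tfrac13|h^3-h'^3|\le L^5.\tag{4.5}$$
We have $|u_\nu|\le2L^5$ and $|v_\nu|\le2L^8$, so Lemma 1 applies to each $F_r$. Write $\mathcal N_r$ for the corresponding number $\mathcal N$. Lemma 1 and Cauchy's inequality in $r$ give
$$T^2\ll L^{22}+L^{17}\Big(L\log L\sum_{|r|<L}\mathcal N_r\Big)^{1/2}.\tag{4.6}$$

**Step 4: a bound for $\sum_r\mathcal N_r$**

A quadruple $\nu\in E_r$ is determined by
$$s=h+h',\qquad q=n-n',\qquad t=n+n' .$$
These integers satisfy $|r|<s\le2L^2$, $|q|\le L^3$, $2\le t\le2L^3$ and $(r,q)\ne(0,0)$. Moreover
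$$u_\nu=sq+rt,\qquad4(hn^2-h'n'^2)=2sqt+r(q^2+t^2).$$
Take a pair $(\nu_1,\nu_2)$ counted by $\mathcal N_r$, with coordinates $(s_i,q_i,t_i)$, and put $d=t_1-t_2$. The equality $u_{\nu_1}=u_{\nu_2}$ reads $rd+s_1q_1-s_2q_2=0$. It implies
$$\begin{aligned}2s_1q_1t_1-2s_2q_2t_2&=d(s_1q_1+s_2q_2)+(s_1q_1-s_2q_2)(t_1+t_2)\\&=d(s_1q_1+s_2q_2)-r(t_1^2-t_2^2).\end{aligned}$$
The two values of $4(hn^2-h'n'^2)$ therefore differ by exactly the quantity $w$ of (3.1). From $|v_{\nu_1}-v_{\nu_2}|\le L^5$ and (4.5) we get $|w|\le12L^5$.

Thus $(r,s_1,s_2,d,q_1,q_2)$ is one of the solutions counted in Theorem 2. Together with $t_2$, which takes at most $2L^3$ values, it determines $(\nu_1,\nu_2)$. Consequently
$$\sum_{|r|<L}\mathcal N_r\ll L^9\log^4L.\tag{4.7}$$

**Step 5: conclusion**

By (4.6) and (4.7), $T^2\ll L^{22}(\log L)^{5/2}$. Then (4.3) gives $\sum_h|C_h|\ll L^8(\log L)^{5/4}$, and (4.2) gives $|S_M|^2\ll L^{14}(\log L)^{5/4}$. This is (4.1), and Theorem 1 follows. ∎

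## References

[1] E. Bombieri and H. Iwaniec, "On the order of $\zeta(\frac12+it)$", *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) 13 (1986), 449–472.

[2] E. Bombieri and H. Iwaniec, "Some mean value theorems for exponential sums", *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) 13 (1986), 473–486.

[3] C. Demeter, L. Guth and H. Wang, "Small cap decouplings", with an appendix by D. R. Heath-Brown, *Geom. Funct. Anal.* 30 (2020), 989–1062; arXiv:1908.09166.

[4] S. W. Graham and G. Kolesnik, *Van der Corput's method of exponential sums*, London Math. Soc. Lecture Note Series 126, Cambridge University Press, 1991.

[5] D. R. Heath-Brown, "Diophantine approximation with square-free numbers", *Math. Z.* 187 (1984), 335–344.

[6] D. R. Heath-Brown, "A new $k$th derivative estimate for exponential sums via Vinogradov's mean value", *Proc. Steklov Inst. Math.* 296 (2017), 88–103; arXiv:1601.04493.

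[7] H. Iwaniec and C. J. Mozzochi, "On the divisor and circle problems", *J. Number Theory* 29 (1988), 60–93.

[8] O. Robert, "On van der Corput's $k$-th derivative test for exponential sums", *Indag. Math.* 27 (2016), 559–589.

[9] O. Robert and P. Sargos, "A fourth derivative test for exponential sums", *Compositio Math.* 130 (2002), 275–292; arXiv:2307.03562.

[10] P. Sargos, "Points entiers au voisinage d'une courbe, sommes trigonométriques courtes et paires d'exposants", *Proc. London Math. Soc.* (3) 70 (1995), 285–312.
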